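\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Neumann exhaustions, nested projections, stochastic completeness and the Feller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keller, M\"unch and Wojciechowski that the resolvents and semigroups of the finite subgraphs in an exhaustion converge in $\ell^2$ to the Neumann resolvent and semigroup. The resolvents are read off from the orthogonal projections onto a decreasing sequence of subspaces, and the Neumann resolvent from the projection onto their intersection. We then recover the accompanying characterizations of form uniqueness, stochastic completeness and the Feller property.
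\end{abstract}

\section{Introduction}
A classical way to construct the heat flow on a non-compact space is to solve the heat equation on larger and larger pieces. With Dirichlet boundary conditions the solutions increase to the minimal one, see Dodziuk \cite{Dod83} for manifolds and Keller/Lenz \cite{KL12} for graphs. With Neumann boundary conditions they need not be ordered. Nevertheless, Keller/M\"unch/Wojciechowski show that on every graph the Neumann restrictions of the resolvent and semigroup converge strongly in $\ell^2$ to the Neumann resolvent and semigroup. This is Theorem~3.1 in \cite{KMW23}, which we regard as the main theorem of that paper. Our purpose is to simplify its proof.

As pointed out in \cite{KMW23}, the result is an instance of the monotone convergence theorem for forms of Kato \cite{Kat95} and Simon \cite{Sim78}. The proofs known to us first produce an unknown limit and then identify it. In \cite{KMW23}, a variational principle and polarization give a pointwise limit, Fatou's lemma and uniqueness of minimizers identify it, and operator square roots improve the convergence to convergence in norm. Batty/ter Elst \cite{BE14} use an a priori bound, a diagonal weakly convergent subsequence, a tail estimate and convergence of norms.

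We replace these steps by one identity. We consider pairs consisting of a function on the vertices and a function on the edges, and require the second to be the gradient of the first on the $k$-th subgraph only. These pairs form a decreasing sequence of closed subspaces of a fixed Hilbert space. Their intersection is, by definition, the graph of the gradient on the Neumann form domain. The equation defining each resolvent says that it is a component of the corresponding orthogonal projection, and nested projections converge. No compactness, semicontinuity or energy estimate is needed, and no convergence theorem for forms is quoted. The ingredients go back to von Neumann \cite{vN32} and to the theory of free currents \cite{BLPS01}, see Remark~\ref{rem:credit}.

We also prove the other general characterizations in \cite{KMW23}. Convergence to the Dirichlet semigroup in $\ell^2$ characterizes form uniqueness. In $\ell^1$ we compute the limiting distance to the Dirichlet semigroup, which gives both directions of the characterization of stochastic completeness at once.

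Finally, we show by truncation that a Feller semigroup associated to a graph must be the Dirichlet semigroup. This yields the Feller theorem of \cite{KMW23} without the minimum principle. The applications in Sections~6--8 of \cite{KMW23} are not treated here.

\section{The Setting}
Our notation follows \cite{KLW21,KMW23} and all functions are real-valued. Fix a countable set $X$ and $m\colon X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of a function $c\colon X\to[0,\infty)$ and a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal and satisfies $\sum_y b(x,y)<\infty$ for all $x$. It is \emph{connected} if any two vertices are joined by a finite path along which $b>0$. We never assume local finiteness, and we assume connectedness only where stated.

We write $C_c(X)$ for the finitely supported functions, $\|\cdot\|_p$ for the norm of $\ell^p(X,m)$ and $\langle u,v\rangle=\sum_x u(x)v(x)m(x)$. To treat edges and killing together, let $E=(X\times X)\sqcup X$ carry the counting measure. For a function $u$ on $X$, define $\nabla u$ on $E$ by
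\[
\nabla u(x,y)=\sqrt{b(x,y)/2}\,\bigl(u(x)-u(y)\bigr),\qquad
\nabla u(x)=\sqrt{c(x)}\,u(x).
\]
The energy form and the form norm are then
\[
\Q(u,v)=\sum_{e\in E}\nabla u(e)\nabla v(e),\qquad
\|u\|_\Q^2=\Q(u,u)+\|u\|_2^2 .
\]
The forms $Q^{(N)}$ and $Q^{(D)}$ are the restrictions of $\Q$ to
\[
D(Q^{(N)})=\{u\in\ell^2(X,m)\mid \nabla u\in\ell^2(E)\},\qquad
D(Q^{(D)})=\overline{C_c(X)}^{\|\cdot\|_\Q}.
\]
Both are closed, and their equality is called \emph{form uniqueness}. The self-adjoint operator $L^{(N)}$ of $Q^{(N)}$ gives the Neumann resolvent $R^{(N)}_\alpha=(L^{(N)}+\alpha)^{-1}$, $\alpha>0$, and the Neumann semigroup $P^{(N)}_t=e^{-tL^{(N)}}$, $t\ge0$. The Dirichlet objects $L^{(D)}$, $R^{(D)}_\alpha$, $P^{(D)}_t$ are defined likewise.

An \emph{exhaustion} is an increasing sequence of finite sets $X_k$, $k\in\N$, with union $X$. With $E_k=(X_k\times X_k)\sqcup X_k$, the subgraph induced on $X_k$ has the form
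\[
Q^{(N)}_k(u,v)=\sum_{e\in E_k}\nabla u(e)\nabla v(e)
\]
on $\ell^2(X_k,m)$. Its operator, resolvent and semigroup are denoted by $L^{(N)}_k$, $R^{(N)}_{\alpha,k}$ and $P^{(N)}_{t,k}$. The last two act on a function $f$ on $X$ by restricting $f$ to $X_k$ and extending the result by zero. One could extend $L_k^{(N)}$ by zero instead. This adds $\alpha^{-1}1_{X\setminus X_k}f$ and $1_{X\setminus X_k}f$, respectively, and so affects none of the limits below.

The main theorem needs only these definitions. For the later characterizations we also use the following basic properties, see Chapter~1 and Sections~2.1 and~5.1 of \cite{KLW21}. The resolvents and semigroups above are positivity preserving. The semigroups extend to contractions on $\ell^p(X,m)$, $1\le p\le\infty$, which are symmetric for the pairing of $\ell^1$ with $\ell^\infty$. On a connected graph, $P_t^{(N)}f$ is strictly positive whenever $t>0$ and $f\in\ell^2(X,m)$ satisfies $f\geq0$, $f\neq0$.

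\section{Approximation of the Neumann semigroup via projections}
We start by recalling an elementary fact about Hilbert spaces.

\begin{lemma}[Nested projections]\label{lem:proj}
Suppose that $V_1\supseteq V_2\supseteq\cdots$ are closed subspaces of a Hilbert space with intersection $V_\infty$. Then the orthogonal projections $\Pi_k$ onto $V_k$ converge strongly to the orthogonal projection $\Pi_\infty$ onto $V_\infty$.
\end{lemma}

\begin{proof}
For $h$ in the subspace $V_\infty+\bigcup_{k\in\N}V_k^\perp$ we have $\Pi_kh=\Pi_\infty h$ for all large $k$. This subspace is dense, since its orthogonal complement is $V_\infty^\perp\cap\bigcap_kV_k=\{0\}$. As projections are contractions, the claim follows.
\end{proof}

We can now prove Theorem~3.1 of \cite{KMW23}.

\begin{theorem}[Convergence of Neumann restrictions]\label{thm:main}
For every graph $(b,c)$ over $(X,m)$ and every exhaustion $(X_k)$, the following limits hold strongly in $\ell^2(X,m)$ as $k\to\infty$:
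\begin{itemize}
\item[\textup{(i)}] $R^{(N)}_{\alpha,k}\to R^{(N)}_\alpha$ for all $\alpha>0$.
\item[\textup{(ii)}] $P^{(N)}_{t,k}\to P^{(N)}_t$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
We let the index $k=\infty$ refer to the whole graph, so that $X_\infty=X$, $E_\infty=E$, $R^{(N)}_{\alpha,\infty}=R^{(N)}_\alpha$ and $P^{(N)}_{t,\infty}=P^{(N)}_t$.

(i) In the Hilbert space $H=\ell^2(X,\alpha m)\oplus\ell^2(E)$ consider
\[
V_k=\{(v,\theta)\in H\mid \theta=\nabla v\text{ on }E_k\},\qquad k\in\N\cup\{\infty\}.
\]
These subspaces are closed because convergence in $H$ implies pointwise convergence. They decrease to $V_\infty$ because the sets $E_k$ increase to $E$.

Given $f\in\ell^2(X,m)$, put $f_k=1_{X_k}f$ and $u_k=R^{(N)}_{\alpha,k}f$. By the definition of the operator of a form, for every $k\le\infty$ the pair $(u_k,1_{E_k}\nabla u_k)$ lies in $V_k$ and
\[
\alpha\langle u_k,v\rangle+\sum_{e\in E_k}\nabla u_k(e)\,\theta(e)=\langle f_k,v\rangle
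\qquad\text{for all }(v,\theta)\in V_k.
\]
In other words, $(u_k,1_{E_k}\nabla u_k)-(f_k/\alpha,0)$ is orthogonal to $V_k$. Thus
\begin{equation}\label{eq:key}
(u_k,1_{E_k}\nabla u_k)=\Pi_k(f_k/\alpha,0),
\end{equation}
where $\Pi_k$ is the orthogonal projection onto $V_k$. Since $f_k\to f$, Lemma~\ref{lem:proj} shows that the right-hand side converges to $\Pi_\infty(f/\alpha,0)=(u_\infty,\nabla u_\infty)$. The first component gives (i).

(ii) For $t=0$ the claim is $f_k\to f$. For $t>0$ define a continuous function on $[0,1]$ by $F(s)=e^{t-t/s}$ for $s>0$ and $F(0)=0$. For all $k\le\infty$ the operator $R^{(N)}_{1,k}$ is self-adjoint with spectrum in $[0,1]$, and $P^{(N)}_{t,k}=F(R^{(N)}_{1,k})$. By (i), $p(R^{(N)}_{1,k})\to p(R^{(N)}_{1})$ strongly for every polynomial $p$. Approximating $F$ uniformly on $[0,1]$ by polynomials gives (ii).
\end{proof}

\begin{rem}\label{rem:credit}
Obtaining $(1+T^*T)^{-1}$ by projecting onto the graph of a closed operator $T$ is von Neumann's idea \cite{vN32}. Nested projections are the standard way to show that free currents converge along an exhaustion of a network, see Benjamini/Lyons/Peres/Schramm \cite{BLPS01}. The proof of (i) combines these two ideas, and the passage to (ii) is the usual one, compare Theorem~VIII.20 in \cite{RS80}. In the literature on increasing forms, Section~3 of \cite{BE14} works in a direct sum but argues by weak compactness, while Vogt/Voigt \cite{VV20} use orthogonal complements of graphs to compare resolvents and take the convergence from \cite{Sim78}. We are not aware of an earlier proof based on \eqref{eq:key}.
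\end{rem}

\begin{rem}
The second component of \eqref{eq:key} gives convergence in energy as well, namely $1_{E_k}\nabla u_k\to\nabla u_\infty$ in $\ell^2(E)$.

Moreover, the brevity of the proof is not due to discreteness. Let $0=q_0\le q_1\le\cdots$ be closed symmetric forms in a Hilbert space $K$ whose supremum $q$ is densely defined. For $j\ge1$ let $T_j$ be the canonical map from $D(q_j)$ to its Hausdorff completion $K_j$ with respect to $q_j-q_{j-1}$. Let $V_k$ consist of all $(v,\theta)\in K\oplus\bigoplus_jK_j$ with $v\in D(q_k)$ and $\theta_j=T_jv$ for $j\le k$. Then $V_k$ is closed because $q_k$ is, and $\bigcap_kV_k$ is the graph of $v\mapsto(T_jv)_j$ on $D(q)$. As above, the first component of $\Pi_k(f,0)$ is the resolvent of $q_k$ at $\alpha=1$ applied to $f$, and likewise for $\Pi_\infty$ and $q$. Hence Lemma~\ref{lem:proj} also gives the theorem of Kato and Simon, that is, Theorem~VIII.3.13a in \cite{Kat95} and Theorem~3.1 in \cite{Sim78}.
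\end{rem}

To discuss convergence to the Dirichlet semigroup we need a well-known comparison, see \cite{KLW21}. We include a proof.

\begin{lemma}[Domination]\label{lem:dom}
If $f\in\ell^2(X,m)$ and $f\ge0$, then $P^{(D)}_tf\le P^{(N)}_tf$ for all $t>0$.
\end{lemma}

\begin{proof}
For $\alpha>0$ put $\Q_\alpha=\Q+\alpha\langle\cdot,\cdot\rangle$, $u=R^{(D)}_\alpha f$ and $v=R^{(N)}_\alpha f$. Choose $\varphi_n\in C_c(X)$ with $\|\varphi_n-u\|_\Q\to0$. As $v\ge0$, the function $w_n=(\varphi_n-v)_+$ is finitely supported, so $\Q_\alpha(u,w_n)=\langle f,w_n\rangle=\Q_\alpha(v,w_n)$. Applying $(r_+-s_+)^2\le(r-s)(r_+-s_+)$ termwise gives
\[
\Q_\alpha(w_n,w_n)\le\Q_\alpha(\varphi_n-v,w_n)=\Q_\alpha(\varphi_n-u,w_n).
\]
By the Cauchy--Schwarz inequality, $w_n\to0$ in form norm and hence pointwise. Thus $u\le v$. Iterating this inequality and using the strong limit $e^{-tL}=\lim_n\bigl(\frac nt(L+\frac nt)^{-1}\bigr)^n$ proves the lemma.
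\end{proof}

\begin{corollary}[Form uniqueness and $\ell^2$ convergence]\label{cor:unique}
For a connected graph $(b,c)$ over $(X,m)$, an exhaustion $(X_k)$ and $t>0$, these conditions are equivalent:
\begin{itemize}
\item[\textup{(i)}] $Q^{(D)}=Q^{(N)}$.
\item[\textup{(ii)}] $P^{(N)}_{t,k}\to P^{(D)}_t$ strongly in $\ell^2(X,m)$.
\item[\textup{(iii)}] $P^{(N)}_{t,k}\varphi\to P^{(D)}_t\varphi$ pointwise for some $\varphi\in C_c(X)$ with $\varphi\ge0$, $\varphi\neq0$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives (i) $\Longrightarrow$ (ii), and (ii) contains (iii). Assume (iii) and let $s=t/2$. The operators $S_r=P^{(N)}_r-P^{(D)}_r$ preserve positivity by Lemma~\ref{lem:dom}, and Theorem~\ref{thm:main} gives
\[
0=S_t\varphi=S_sP^{(N)}_s\varphi+P^{(D)}_sS_s\varphi .
\]
Both summands are non-negative, so $S_s$ annihilates the strictly positive function $g=P^{(N)}_s\varphi$. From $0\le g(x)S_s1_x\le S_sg=0$ for all $x$ we get $S_s=0$. The spectral theorem now gives $L^{(D)}=L^{(N)}$, which is (i).
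\end{proof}

\begin{rem}
Condition (ii) gives pointwise convergence for all $\varphi\in C_c(X)$. If only one $\varphi$ is tested, the assumption $\varphi\ge0$, which \cite{KMW23} makes in the proof, has to be part of the statement. Indeed, take a connected graph without form uniqueness, see \cite{HKLW12}, and attach two new vertices $y,z$ to one old vertex, with edge weights $1$, measure $1$ and no killing. Form uniqueness still fails, as one sees by extending functions by zero and restricting approximating sequences. However, $\varphi=1_y-1_z$ satisfies $\Q(\varphi,v)=\langle\varphi,v\rangle$ for all $v\in D(Q^{(N)})$, so $P^{(N)}_t\varphi=e^{-t}\varphi=P^{(D)}_t\varphi$.
\end{rem}

\section{Stochastic completeness via the loss of mass}
In this section $c=0$. The graph is \emph{stochastically complete} if $P^{(D)}_t1=1$. This does not depend on $t>0$, since the equality passes from $t$ to its integer multiples and $P^{(D)}_t1$ is non-increasing in $t$. The next result contains Theorem~4.1 of \cite{KMW23}. We deduce it from Theorem~\ref{thm:main} by the argument of Scheff\'e's lemma \cite{Sch47}.

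\begin{theorem}[Limiting distance in $\ell^1$]\label{thm:SC}
Consider a graph over $(X,m)$ with $c=0$, an exhaustion $(X_k)$ and $t>0$. For every non-negative $\varphi\in C_c(X)$,
\begin{equation}\label{eq:mass}
\lim_{k\to\infty}\bigl\|P^{(N)}_{t,k}\varphi-P^{(D)}_t\varphi\bigr\|_1=\langle\varphi,1-P^{(D)}_t1\rangle .
\end{equation}
In particular, the graph is stochastically complete if and only if $P^{(N)}_{t,k}\to P^{(D)}_t$ strongly in $\ell^1(X,m)$.
\end{theorem}

\begin{proof}
Put $u_k=P^{(N)}_{t,k}\varphi\ge0$ and $v=P^{(D)}_t\varphi\ge0$. The operator $L^{(N)}_k$ is symmetric and annihilates constants, so $\|u_k\|_1=\langle\varphi,1\rangle$ once $X_k$ contains the support of $\varphi$. Also $\|v\|_1=\langle\varphi,P^{(D)}_t1\rangle$. For such $k$, summing $|u_k-v|=u_k-v+2(v-u_k)_+$ against $m$ yields
\[
\|u_k-v\|_1=\langle\varphi,1-P^{(D)}_t1\rangle+2\|(v-u_k)_+\|_1 .
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:dom}, $u_k\to P^{(N)}_t\varphi\ge v$ pointwise. Since $(v-u_k)_+\le v\in\ell^1(X,m)$, dominated convergence gives \eqref{eq:mass}.

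The right-hand side of \eqref{eq:mass} vanishes for all $\varphi=1_x$ exactly when $P^{(D)}_t1=1$. These functions span a dense subspace of $\ell^1(X,m)$ and all semigroups involved consist of contractions, so the last assertion follows.
\end{proof}

\section{The Feller property via truncation}
A form $Q$ is \emph{associated to the graph} if it is a closed restriction of $Q^{(N)}$ whose domain contains $D(Q^{(D)})$. Let $L$ be its operator and $P_t=e^{-tL}$. We write $C_0(X)$ for the uniform closure of $C_c(X)$, that is, for the functions $u$ such that $\{|u|>\eps\}$ is finite for every $\eps>0$. The semigroup is \emph{Feller} if
\[
P_t(C_c(X))\subseteq C_0(X).
\]
The proofs below apply whether this is required for one $t>0$ or for all of them.

We first show that only one associated form can have this property. Neither the Markov property nor connectedness is needed.

\begin{theorem}[Uniqueness of Feller semigroups]\label{thm:Feller}
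If $Q$ is associated to a graph $(b,c)$ over $(X,m)$ and $P_t(C_c(X))\subseteq C_0(X)$ for some $t>0$, then $Q=Q^{(D)}$.
\end{theorem}

\begin{proof}
For $x\in X$ let $u=P_t1_x\in D(L)\cap C_0(X)$ and $u_\eps=(u\wedge\eps)\vee(-\eps)$. Then $u-u_\eps\in C_c(X)$. As $\eps\to0$, the functions $u_\eps$ and $\nabla u_\eps$ tend to zero pointwise and are dominated by $|u|$ and $|\nabla u|$. Hence $\|u_\eps\|_\Q\to0$, and so $P_t1_x\in D(Q^{(D)})$.

Now let $g\in D(Q)$ be orthogonal to the closed subspace $D(Q^{(D)})$ in the form inner product. The function $(\lambda+1)e^{-t\lambda}$ is bounded and strictly positive on $[0,\infty)$, so $A=(L+1)P_t$ is bounded, self-adjoint and injective. For every $x\in X$,
\[
0=Q(g,P_t1_x)+\langle g,P_t1_x\rangle=\langle g,A1_x\rangle=\langle Ag,1_x\rangle .
\]
Thus $Ag=0$ and $g=0$. Therefore $D(Q)=D(Q^{(D)})$.
\end{proof}

Theorem~5.1 and Corollary~5.2 of \cite{KMW23} follow directly.

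\begin{corollary}[Feller property and domination]\label{cor:Feller}
Suppose that two Dirichlet forms associated to a graph have semigroups with $P^{(1)}_tf\le P^{(2)}_tf$ for all $t\ge0$ and all non-negative $f\in\ell^2(X,m)$. Then $P^{(2)}_t$ is Feller if and only if $P^{(1)}_t$ is Feller and the two semigroups agree.

In particular, $P^{(N)}_t$ is Feller if and only if $P^{(D)}_t$ is Feller and $Q^{(D)}=Q^{(N)}$. When this holds, $P^{(N)}_{t,k}\to P^{(D)}_t$ strongly in $\ell^2(X,m)$ along every exhaustion.
\end{corollary}

\begin{proof}
If $P^{(2)}_t$ is Feller, then so is $P^{(1)}_t$, because $0\le P^{(1)}_t1_x\le P^{(2)}_t1_x$ for all $x$. By Theorem~\ref{thm:Feller} both forms equal $Q^{(D)}$. The converse is immediate. The remaining assertions follow from Lemma~\ref{lem:dom} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:Feller} is a graph version of the classical principle that a symmetric Feller semigroup has a regular Dirichlet form, and the truncation is taken from that theory, see Section~1.4 of \cite{FOT11} and Appendix~B of \cite{HS18}. Our point is that this principle can replace the parabolic minimum principle and the pointwise lower bound on the semigroup used in \cite{KMW23}. For an application of the characterization to weakly spherically symmetric graphs see \cite{HKMRW25}.
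\end{rem}

\end{document}
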